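\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Red}{\mathrm{Red}}
\newcommand{\SL}{\widetilde{SL_2}}

\title{Virtual domination among the four-dimensional geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We order all $4$-dimensional Thurston geometries with compact representatives, the hyperbolic and the non-aspherical ones included, by maps of non-zero degree. For a non-hyperbolic domain, we decide for every pair of closed geometric $4$-manifolds whether the first virtually dominates the second. If $\Hy^2\times\Hy^2$ is split into its reducible and irreducible types, exactly one pair of classes is left undecided. We also find the geometric $4$-manifolds that are dominated by K\"ahler surfaces, and prove that the Kodaira dimension of geometric manifolds is monotone in every dimension.
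\end{abstract}

\maketitle

\section{Introduction}

Unless they are model spaces, our manifolds are closed, connected and oriented. We say that $M$ {\em dominates} $N$, and write $M\geq N$, if there is a map $M\longrightarrow N$ of non-zero degree, of either sign. If a finite cover of $M$ dominates $N$, then $M$ {\em virtually dominates} $N$, written $M\succeq N$. The relation $\succeq$ is transitive and does not change when $M$ or $N$ is replaced by a finite cover.

The idea of ordering manifolds by domination goes back to Gromov; see~\cite{CT}. Wang~\cite{Wang} carried it out for the classes of aspherical $3$-manifolds that arise from geometrization. In dimension four, Neofytidis~\cite[Theorem 1.1]{Neo} ordered the geometries that are aspherical and not hyperbolic; see also the survey~\cite{NeoSurvey}. For two such geometries, his theorem says either that every manifold of the second is dominated by {\em some} manifold of the first, or that no domination occurs. Several facts about the two hyperbolic geometries are known as well. They are not dominated by the other geometries~\cite[Section 5.4]{Neo}. There is a real hyperbolic $4$-manifold that virtually dominates all $4$-manifolds (Gaifullin~\cite{Gai}). Complex hyperbolic surfaces do not dominate real hyperbolic manifolds (Carlson--Toledo~\cite{CT}), but products of surfaces and simply connected $4$-manifolds are dominated by them (Stover~\cite{Sto}). Hillman~\cite{HilDom} studies the related problem of which $4$-manifolds are dominated by geometric ones.

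Here we treat all the geometries of Filipkiewicz's list~\cite{Fil} that have compact representatives, and we pass from geometries to individual manifolds. As in~\cite{Neo}, the geometries $Sol^4_{m\neq n}$ form one class, and the $\Hy^2\times\Hy^2$-manifolds form two: the virtual products of surfaces ($\Red$) and the irreducible ones ($\Irr$). This gives twenty classes, twelve of which are ordered in~\cite{Neo}. They are displayed in Figure~\ref{f:order}. Only $\Hy^4$ and $\Hy^2(\C)$ are called {\em hyperbolic}, and a {\em path} is an oriented path of solid arrows.

\begin{thm}\label{t:main}
Let $\X$ and $\Y$ be two different classes of geometric $4$-manifolds.
\begin{itemize}
\item[(1)] If there is a path from $\X$ to $\Y$ in Figure~\ref{f:order}, then there is an $\X$-manifold that virtually dominates all $\Y$-manifolds. If $\X$ is not hyperbolic, then every $\X$-manifold does so.
\item[(2)] If there is no such path and $(\X,\Y)\neq(\Hy^2(\C),\Irr)$, then no $\X$-manifold dominates a $\Y$-manifold.
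\end{itemize}
Let now $M$ and $N$ belong to the same non-hyperbolic class.
\begin{itemize}
\item[(3)] If the class is $Sol^3\times\R$, $Sol_0^4$, $Sol^4_{m\neq n}$, $Sol^4_1$ or $\Irr$, then $M\succeq N$ if and only if $\pi_1(M)$ and $\pi_1(N)$ are commensurable. In all other classes, $M\succeq N$.
\end{itemize}
\end{thm}

\begin{figure}[ht]
{\small
\[
\xymatrix@C=0.5em@R=1.6em{
 & & & \Hy^4 \ar[dlll] \ar[dl] \ar[d] \ar@/^1.5pc/[dddddrr] \ar[drrr] & & & \\
\Irr \ar[ddddd] & & \Hy^2(\C) \ar@{-->}[ll]^{?} \ar[d] & \Hy^3\times\R \ar[ddl] \ar[dd] \ar[dddr] & & & Sol^4_\ast \ar[ddddd] \\
 & & \Red \ar[d] & & & & \\
 & & \Hy^2\times\R^2 \ar[dl] \ar[d] & \SL\times\R \ar[d] & & & \\
 & S^2\times\Hy^2 \ar[dr] & \R^4 \ar[d] & Nil^3\times\R \ar[dl] & Sol^3\times\R \ar[dll] & & \\
 & & S^2\times\R^2 \ar[dll] \ar[drrrr] & & & Nil^4 \ar[dlllll] \ar[dr] & \\
S^2\times S^2 \ar[d] & & & & & & S^3\times\R \ar[d] \\
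\CP^2 \ar[rrrrrr] & & & & & & S^4}
\]}
\caption{\small The $4$-dimensional geometries ordered by domination. The symbol $Sol^4_\ast$ stands for each of $Sol^4_0$, $Sol^4_{m\neq n}$ and $Sol^4_1$; there are no arrows between these three. The dashed arrow is undecided.}
\label{f:order}
\end{figure}

Thus virtual domination between geometric $4$-manifolds is completely determined when the domain is not hyperbolic. We have not been able to decide whether a complex hyperbolic surface can dominate an irreducible $\Hy^2\times\Hy^2$-manifold; see Section~\ref{ss:open}. For the geometries themselves, however, there is no exception:

\begin{cor}\label{c:main}
Count $\Hy^2\times\Hy^2$ as a single class. For different classes $\X$ and $\Y$, some $\X$-manifold dominates some $\Y$-manifold if and only if there is a path from $\X$ to $\Y$ in the diagram obtained from Figure~\ref{f:order} by deleting $\Irr$ and renaming $\Red$ as $\Hy^2\times\Hy^2$.
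\end{cor}

The non-existence statements for complex hyperbolic domains hold for all K\"ahler domains.

\begin{thm}\label{t:kahler}
A geometric $4$-manifold is dominated by a compact K\"ahler surface if and only if it is not aspherical or its geometry is one of $\R^4$, $\Hy^2\times\R^2$, $\Hy^2\times\Hy^2$ and $\Hy^2(\C)$.
\end{thm}

The ordering in~\cite{Neo} was used to prove that Zhang's Kodaira dimension~\cite{Zhang} of geometric $4$-manifolds is monotone under domination. Neofytidis and Zhang~\cite{NZ} recast this invariant axiomatically and proved monotonicity in dimension five, by going through the classification of the geometries. In Section~\ref{s:kodaira} we give a formula $\kappa^g$ that reproduces the values of~\cite{NZ} and makes sense in all dimensions. No classification is needed to prove the following.

\begin{thm}\label{t:kodaira}
Let $M$ and $N$ be geometric manifolds of the same, arbitrary, dimension. If $M\geq N$, then $\kappa^g(M)\geq\kappa^g(N)$.
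\end{thm}

\subsection*{Outline}
Section~\ref{s:geom} describes finite covers of geometric $4$-manifolds and proves Theorem~\ref{t:main}(3). Section~\ref{s:kahler} deals with K\"ahler domains and Section~\ref{s:nonasph} with non-aspherical targets. The proof of Theorem~\ref{t:main} is completed in Section~\ref{s:proof}, and Theorem~\ref{t:kodaira} is proved in Section~\ref{s:kodaira}.

\section{The $4$-dimensional geometries}\label{s:geom}

We use repeatedly that a map of non-zero degree is injective in rational cohomology and that its image in the fundamental group has finite index.

\subsection{Finite covers}

The class of a geometric $4$-manifold is a homotopy invariant~\cite[Theorem 10.1]{Wall} and is inherited by finite covers. The following descriptions are standard; see~\cite[Chapters 7--11]{Hil}, \cite{Scott} and~\cite[Section 3]{Neo}. We write $\Sigma_g$ for the surface of genus $g$.

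\begin{prop}\label{p:covers}
Every non-hyperbolic geometric $4$-manifold has a finite cover of the following form.
\begin{itemize}
\item[(a)] In the non-aspherical classes: $S^4$, $\CP^2$, $S^2\times S^2$, $S^3\times S^1$, $S^2\times T^2$, or $S^2\times\Sigma_g$ with $g\geq2$.
\item[(b)] In the classes $\R^4$, $\Hy^2\times\R^2$ and $\Red$: respectively $T^4$, $\Sigma_g\times T^2$ and $\Sigma_g\times\Sigma_h$, with $g,h\geq2$.
\item[(c)] In the classes $\Hy^3\times\R$, $\SL\times\R$, $Nil^3\times\R$ and $Sol^3\times\R$: a product $P\times S^1$. Here $P$ is, respectively, a hyperbolic $3$-manifold, a circle bundle with non-zero Euler number over $\Sigma_g$ with $g\geq2$, such a bundle over $T^2$, or a mapping torus of $T^2$ with hyperbolic monodromy.
\item[(d)] In the class $Nil^4$: a mapping torus of $T^3$ whose monodromy is a unipotent matrix with a single Jordan block.
\item[(e)] In the classes $Sol^4_\ast$: a mapping torus with fibre $F$ such that $H_1(F;\C)\neq0$ and no eigenvalue of the monodromy on $H_1(F;\C)$ is a root of unity.
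\item[(f)] In the class $\Irr$: the quotient of $\Hy^2\times\Hy^2$ by an irreducible lattice in $PSL_2(\R)\times PSL_2(\R)$.
\end{itemize}
\end{prop}

For (d), note that a lattice in $Nil^4=\R^3\rtimes\R$ meets $\R^3$ in a lattice, because $\R^3$ is the centralizer of the commutator subgroup. The manifolds in (e) have $b_1=1$ and Euler characteristic zero, hence $b_2=0$. If $M$ belongs to $\Irr$, then $\pi_1(M)$ is torsion-free, so by Margulis' normal subgroup theorem~\cite{Mar} each of its non-trivial normal subgroups has finite index. In particular $b_1(M)=0$.

\subsection{Maps within one class}

We need the following theorem of Sun.

\begin{thm}[\cite{Sun}]\label{t:sun}
Every hyperbolic $3$-manifold virtually dominates every $3$-manifold.
\end{thm}

\begin{lem}\label{l:flexible}
Let $M$ and $N$ belong to the same non-hyperbolic class, different from $Sol^3\times\R$, $Sol^4_\ast$ and $\Irr$. Then $M\succeq N$.
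\end{lem}
\begin{proof}
Every $\Sigma_g$ with $g\geq2$ covers $\Sigma_2$. This settles the classes in parts (a) and (b) of Proposition~\ref{p:covers}. For $\Hy^3\times\R$, multiply the maps of Theorem~\ref{t:sun} by the identity of $S^1$.

For $\SL\times\R$ and $Nil^3\times\R$, pull the two circle bundles back to a common finite cover of their bases. The Euler numbers stay non-zero, and so both bundles are covered fibrewise by the bundle of Euler number one.

For $Nil^4$, let $A,A'\in SL_3(\Z)$ be the two monodromies. They are conjugate over $\Q$, so there is a non-singular integral matrix $U$ with $UA=A'U$. It induces a finite covering from the mapping torus of $A$ to that of $A'$.
\end{proof}

\begin{lem}\label{l:injective}
Let $M$ belong to $\Irr$ or carry a solvable geometry, and let $N$ be an aspherical $4$-manifold. Then every map $f\colon M\longrightarrow N$ of non-zero degree is $\pi_1$-injective.
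\end{lem}
\begin{proof}
The image of $\pi_1(f)$ is torsion-free of cohomological dimension four. If $M$ belongs to $\Irr$, the kernel is a normal subgroup of infinite index, hence trivial. In the solvable case, $\pi_1(M)$ and its image are torsion-free and virtually polycyclic, so their Hirsch lengths equal their cohomological dimensions. The kernel therefore has Hirsch length zero. Being finite and torsion-free, it is trivial.
\end{proof}

Aspherical manifolds with commensurable fundamental groups have homotopy equivalent finite covers. Hence Lemmas~\ref{l:flexible} and~\ref{l:injective} prove Theorem~\ref{t:main}(3).

\subsection{Maps between virtual products}

\begin{lem}\label{l:products}
Let $\X\to\Y$ be an arrow of Figure~\ref{f:order} between two non-hyperbolic aspherical classes. Then every $\X$-manifold virtually dominates every $\Y$-manifold.
\end{lem}
\begin{proof}
The three arrows starting at $\Hy^3\times\R$ are given by Theorem~\ref{t:sun} and Proposition~\ref{p:covers}. For the other three, one example suffices by Lemma~\ref{l:flexible}. A degree one map $c\colon\Sigma_2\longrightarrow T^2$ yields $\Sigma_2\times\Sigma_2\geq\Sigma_2\times T^2\geq T^4$. If $P$ is the circle bundle of Euler number one over $T^2$, then $c^*P$ is an $\SL$-manifold and $c^*P\times S^1\geq P\times S^1$.
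\end{proof}

\section{K\"ahler domains}\label{s:kahler}

Our obstruction comes from the monodromy theorem of Budur, Liu and Wang. Let $\Lambda=\C[t,t^{-1}]$. An epimorphism $\phi\colon\pi_1(X)\longrightarrow\Z$ defines a local system $\Lambda_\phi$ on $X$, and $H_i(X;\Lambda_\phi)$ is the homology of the corresponding infinite cyclic cover.

\begin{thm}[{\cite[Proposition 1.4 and Theorem 1.6]{BLW}}]\label{t:blw}
If $X$ is a compact K\"ahler manifold, then $t$ acts on the $\Lambda$-torsion submodule of $H_i(X;\Lambda_\phi)$ semisimply, and its eigenvalues are roots of unity.
\end{thm}

In~\cite{BLW} this is applied to mapping tori that are homotopy equivalent to K\"ahler manifolds. We observe that the conclusion survives under domination. The observation is in the spirit of the theorem of Milivojevi\'c, Stelzig and Zoller~\cite{MSZ} that formality is preserved under domination, which can be used instead for nilpotent targets.

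\begin{prop}\label{p:monodromy}
Let $N$ be a mapping torus, of any dimension, with connected fibre $F$. If a compact K\"ahler manifold dominates $N$, then the monodromy has finite order on $H_*(F;\C)$.
\end{prop}
\begin{proof}
Let $f\colon X\longrightarrow N$ have degree $d\neq0$, with $X$ K\"ahler, and let $\psi\colon\pi_1(N)\longrightarrow\Z$ be induced by the fibration. The image of $\phi=\psi\circ\pi_1(f)$ is $m\Z$ for some $m\geq1$. Lifting $f$ to the $m$-fold cyclic cover of $N$ replaces the monodromy by its $m$-th power. So we may assume that $\phi$ is surjective.

By Poincar\'e duality with local coefficients, every element of $H_i(N;\Lambda_\psi)$ is $a\cap[N]$ for a unique cohomology class $a$. Define a $\Lambda$-linear map
\[
\sigma\colon H_i(N;\Lambda_\psi)\longrightarrow H_i(X;\Lambda_\phi),\qquad
\sigma(a\cap[N])=d^{-1}f^*(a)\cap[X].
\]
Naturality of the cap product gives $f_*\circ\sigma=\mathrm{id}$, so $\sigma$ is injective. Now $H_i(N;\Lambda_\psi)\cong H_i(F;\C)$, with $t$ acting as the monodromy. This module is finite-dimensional over $\C$, so $\sigma$ embeds it in the torsion submodule of $H_i(X;\Lambda_\phi)$. By Theorem~\ref{t:blw}, $t$ has finite order on it.
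\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:kahler}]
Suppose that a compact K\"ahler surface dominates $N$. Since finite covers of K\"ahler surfaces are K\"ahler, the same holds for every manifold that $N$ virtually dominates, in particular for every finite cover of $N$.

If $N$ belongs to $Nil^3\times\R$ or $Sol^3\times\R$, then it is finitely covered by a mapping torus of $T^3$ with monodromy $A\oplus(1)$, where $A\in SL_2(\Z)$ has infinite order. If $N$ belongs to $Nil^4$ or $Sol^4_\ast$, then the mapping tori of Proposition~\ref{p:covers}(d),(e) have monodromy of infinite order on the first homology of the fibre. Proposition~\ref{p:monodromy} excludes all these classes. It also excludes $\SL\times\R$ and $\Hy^3\times\R$, whose members virtually dominate $Nil^3\times\R$-manifolds by Lemma~\ref{l:products}. Finally, $N$ is not real hyperbolic, because a map from a compact K\"ahler manifold to a real hyperbolic manifold is zero in homology above degree two~\cite{CT}. The classes that remain are those in the statement.

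Conversely, a manifold in one of these classes has a finite cover that is a K\"ahler surface, $S^3\times S^1$ or $S^4$. The last two are dominated by $T^4$.
\end{proof}

\section{Non-aspherical targets}\label{s:nonasph}

For these targets, domination is governed by cohomology. The next lemma is elementary obstruction theory, and we include a proof for completeness.

\begin{lem}\label{l:criteria}
Let $M$ be any $4$-manifold. Then $M\geq S^4$, and
\begin{itemize}
\item[(a)] $M\geq S^3\times S^1$ if and only if $b_1(M)>0$;
\item[(b)] $M\geq\CP^2$ if and only if $b_2(M)>0$;
\item[(c)] $M\geq S^2\times S^2$ if and only if $u^2=0$ for some non-zero $u\in H^2(M;\Q)$;
\item[(d)] for $g\geq1$, $M\geq S^2\times\Sigma_g$ if and only if some map $M\longrightarrow\Sigma_g$ is non-zero on $H^2(\Sigma_g;\Q)$. For $g=1$ this means that the cup product on $H^1(M;\Q)$ is non-zero.
\end{itemize}
\end{lem}
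\begin{proof}
Collapsing the complement of a ball gives $M\geq S^4$. The conditions in (a)--(d) are necessary because dominant maps are injective in rational cohomology. We prove that they are sufficient.

For (a), choose integral classes $x$ and $y$ of degrees one and three with $xy\neq0$. They are induced by maps to $S^1$ and to $S^3$, since $K(\Z,3)$ has a cell structure with $4$-skeleton $S^3$. The product map has non-zero degree.

Every $y\in H^2(M;\Z)$ is induced by a map $M\longrightarrow\CP^2$, whose degree is $y^2$. This proves (b). The only obstruction to deforming this map into $S^2$ lies in $H^4(M;\pi_4(\CP^2,S^2))=H^4(M;\Z)$ and is the degree. So classes of square zero are induced by maps to $S^2$.

Let now $u$ be an integral, non-torsion class with $u^2=0$. Choose an integral class $w$ with $u\cdot w\neq0$ and put
\[
y=2(u\cdot w)\,w-(w\cdot w)\,u.
\]
Then $y^2=0$ and $u\cdot y\neq0$. Realizing $u$ and $y$ by maps to $S^2$ proves (c). For (d), take $u$ to be the pullback of the orientation class of $\Sigma_g$.
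\end{proof}

\begin{prop}\label{p:nonasph}
Let $\X$ be a non-hyperbolic class and $\Y\neq\X$ a non-aspherical class. If there is a path from $\X$ to $\Y$, then every $\X$-manifold virtually dominates every $\Y$-manifold. Otherwise no $\X$-manifold dominates a $\Y$-manifold.
\end{prop}
\begin{proof}
We may replace the domain $M$ and the target by the covers of Proposition~\ref{p:covers}. By Nomizu's theorem~\cite{Nom}, the rational cohomology of the $Nil^4$-manifold in part (d) of that proposition is computed by the exterior algebra on $e_1,\dots,e_4$ with
\[
de_1=de_2=0,\qquad de_3=e_1e_2,\qquad de_4=e_1e_3 .
\]
So $H^1$ is spanned by $e_1$ and $e_2$, and its cup product vanishes. The class of $e_1e_4$ has square zero, and it is non-zero because it pairs non-trivially with the closed form $e_2e_3$.

\medskip
\noindent{\em Existence.} By Lemmas~\ref{l:flexible} and~\ref{l:products}, it is enough to check the criteria of Lemma~\ref{l:criteria} along each arrow that ends in a non-aspherical class.

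The manifold $\Sigma_g\times T^2$ projects to $\Sigma_g$, which gives the arrow to $S^2\times\Hy^2$. The cup product on $H^1$ is non-zero for $S^2\times\Sigma_g$ and for every $P\times S^1$ with $b_1(P)>0$. This gives the four arrows to $S^2\times\R^2$. The three classes $Sol^4_\ast$, as well as $S^2\times\R^2$ and $Nil^4$, have $b_1>0$, which gives the arrows to $S^3\times\R$. Criterion (c) holds for $S^2\times T^2$ and, as we have just seen, for $Nil^4$. For $\Irr$ it holds with $u$ the Euler class of one of the two plane fields tangent to the factors. Indeed, these two Euler classes are represented by non-zero multiples of the area forms of the factors, so their squares vanish and their product does not. The arrows to $\CP^2$ and $S^4$ are immediate.

\medskip
\noindent{\em Non-existence.} Every class has a path to $S^4$. For four of the other targets, the table lists all classes $\X\neq\Y$ with no path to $\Y$, together with the reason why the criterion fails.
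\begin{center}
{\small
\begin{tabular}{l|l|l}
$\Y$ & $\X$ & property of $M$\\ \hline
$S^3\times\R$ & $\Irr$, $S^2\times S^2$, $\CP^2$, $S^4$ & $b_1=0$\\
$\CP^2$ & $Sol^4_\ast$, $S^3\times\R$, $S^4$ & $b_2=0$\\
$S^2\times S^2$ & $Sol^4_\ast$, $S^3\times\R$, $\CP^2$, $S^4$ & $b_2\leq1$\\
$S^2\times\R^2$ & $Nil^4$, $Sol^4_\ast$, $\Irr$, $S^3\times\R$, $S^2\times S^2$, $\CP^2$, $S^4$ & $H^1\cup H^1=0$
\end{tabular}}
\end{center}

It remains to treat $\Y=S^2\times\Hy^2$. The classes with no path to it are $\Irr$, $\SL\times\R$ and those with virtually solvable fundamental groups. Suppose that $h\colon M\longrightarrow\Sigma_g$, with $g\geq2$, is non-zero on $H^2(\Sigma_g;\Q)$. Then $h$ does not lift to an infinite cover of $\Sigma_g$, so the image of $\pi_1(h)$ is the fundamental group of a closed hyperbolic surface. This excludes virtually solvable groups, and it excludes $\Irr$, where $b_1=0$.

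Finally, let $M=P\times S^1$, where $P\longrightarrow\Sigma$ is a circle bundle with non-zero Euler number over a hyperbolic surface. The kernel of $\pi_1(M)\longrightarrow\pi_1(\Sigma)$ is central, while the image of $\pi_1(h)$ has trivial center. Hence $h$ factors up to homotopy through $M\longrightarrow\Sigma$. By the Gysin sequence, this projection is zero on $H^2(\Sigma;\Q)$, a contradiction.
\end{proof}

\section{Ordering the geometries}\label{s:proof}

\subsection{Existence}

We prove Theorem~\ref{t:main}(1). For non-hyperbolic $\X$ it follows from Lemma~\ref{l:products} and Proposition~\ref{p:nonasph}. For $\X=\Hy^4$ it is Gaifullin's theorem~\cite{Gai} quoted in the introduction.

For $\X=\Hy^2(\C)$ we use Stover's result~\cite[Section 3]{Sto} that the blow-up of $C\times C$ at three points, for a certain curve $C$ of genus two, is the underlying space of a compact ball quotient orbifold. A finite manifold cover $M$ of this orbifold maps holomorphically onto $C\times C$, so $M\geq\Sigma_2\times\Sigma_2$. Every path from $\Hy^2(\C)$ starts with the arrow to $\Red$. By Lemma~\ref{l:flexible} and the non-hyperbolic case, $M$ virtually dominates all manifolds in the classes reached by such paths.

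\subsection{Non-existence}

We prove Theorem~\ref{t:main}(2). Let $M$ be an $\X$-manifold and $N$ a $\Y$-manifold, with no path from $\X$ to $\Y$. Then $\X\neq\Hy^4$.

If $\X=\Hy^2(\C)$ and $\Y\neq\Irr$, then $\Y$ is one of the classes excluded by Theorem~\ref{t:kahler}. From now on, $\X$ is not hyperbolic. Proposition~\ref{p:nonasph} covers non-aspherical $\Y$, so let $N$ be aspherical.

If $M$ is not aspherical, then the fundamental group of its cover in Proposition~\ref{p:covers}(a) has a classifying space of dimension at most two. Every map from that cover to $N$ factors through this space and has degree zero.

If $M$ is aspherical and $\Y$ is not hyperbolic, then $M\ngeq N$ by Neofytidis' theorem~\cite[Theorem 1.1]{Neo}. Its diagram is the restriction of Figure~\ref{f:order} to the twelve non-hyperbolic aspherical classes.

There remains the case of hyperbolic $N$, for which we spell out the remark in~\cite[Section 5.4]{Neo}. The simplicial volume of $N$ is positive, whereas it vanishes for virtual products with a circle and for manifolds with virtually solvable fundamental group~\cite{Gro}. So only $\X=\Irr$ and $\X=\Red$ need attention. In the first case, Lemma~\ref{l:injective} would make $M$ homotopy equivalent to a finite cover of $N$, contradicting the homotopy invariance of the class. In the second case we argue as in~\cite{KL}. Under a dominant map $\Sigma_g\times\Sigma_h\longrightarrow N$, the two surface groups go to commuting subgroups that generate a subgroup of finite index in $\pi_1(N)$. Centralizers of non-trivial elements of $\pi_1(N)$ are cyclic, and $\pi_1(N)$ is not virtually abelian. Hence one of the two subgroups is trivial, the map factors through a surface, and its degree is zero.

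This completes the proof of Theorem~\ref{t:main}. Corollary~\ref{c:main} follows, since both hyperbolic classes have paths to $\Red$, and every class reached from $\Irr$ is reached from $\Red$.

\subsection{A remark about the remaining pair}\label{ss:open}

An irreducible $\Hy^2\times\Hy^2$-manifold is finitely covered by a projective surface of general type. Therefore no obstruction valid for all K\"ahler domains can rule out the dashed arrow. Whether such a surface is dominated by a ball quotient is closely related to a question of Gromov on algebraic varieties, discussed in~\cite[Question 1.1]{Sto}. We have neither an example nor an obstruction. Either answer would leave the rest of the order unchanged, since the dashed arrow creates no other new relation.

\section{The domination relation and Kodaira dimensions}\label{s:kodaira}

Let $\X$ be a geometry of any dimension $n$. Write $\X=G/K$, where $G$ is the identity component of the isometry group and $K$ is compact. Every $\X$-manifold is finitely covered by $\Gamma\backslash\X$ for a cocompact lattice $\Gamma<G$. Let $R$ be the solvable radical of $G$, and let $S$ be the adjoint group of $G/R$ with its compact factors removed. The projection $p\colon G\longrightarrow S$ has amenable kernel. Let $s(\X)$ be the dimension of the symmetric space of $S$, which is zero if $S$ is trivial.

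\begin{defn}
The {\em Kodaira dimension} of an $\X$-manifold $M$ is
\[
\kappa^g(M)=\begin{cases} s(\X)/2, &\text{if $\X$ is contractible},\\ -\infty, &\text{otherwise}.\end{cases}
\]
\end{defn}

This is the value suggested by the axioms of~\cite{NZ}: compact factors contribute $-\infty$, solvable ones zero, and symmetric spaces of non-compact type half their dimension. It agrees with the tables of~\cite[Section 2.2]{NZ} for $n\leq5$. Theorem~\ref{t:kodaira}, applied to homotopy equivalences, shows that it depends only on the homotopy type of $M$.

The following structure is well known.

\begin{lem}\label{l:fibration}
If $\X$ is contractible, then every $\X$-manifold has a finite cover that is a fibre bundle $F\longrightarrow M\longrightarrow B$ of closed oriented aspherical manifolds such that $\dim B=s(\X)$, the group $\pi_1(F)$ is amenable, and $\pi_1(B)$ has no non-trivial amenable normal subgroup. Every finite cover of $M$ has the same structure.
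\end{lem}
\begin{proof}
Let $\Gamma<G$ be as above. We first show that $p(\Gamma)$ is discrete. Let $L$ be the closure of the image of $\Gamma$ in $G/R$. By Auslander's theorem~\cite[Theorem 8.24]{Rag}, its identity component $L^0$ is solvable. By Borel's density theorem, the projection of the Lie algebra of $L^0$ to that of $S$ is an ideal. Being solvable, it is zero. So $L^0$ lies in the product $C$ of the compact factors of $G/R$, and the image of $L$ in $(G/R)/C$ is a lattice. The image of this lattice in the adjoint group $S$ is discrete by~\cite[Corollary 5.17]{Rag}.

Thus $p(\Gamma)$ is a cocompact lattice in $S$, and after passing to a subgroup of finite index we may assume that it is torsion-free. Choose a maximal compact subgroup $K_S\supseteq p(K)$. The bundle $G/K\longrightarrow S/K_S$ has contractible total space and base, hence contractible fibres. It descends to a bundle $M=\Gamma\backslash\X\longrightarrow B=p(\Gamma)\backslash S/K_S$. The fibre is aspherical with amenable fundamental group $\Gamma\cap\ker p$. Since $G$ and $S$ are connected, $M$ and $B$ are orientable, and hence so is the fibre.

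An amenable normal subgroup of $p(\Gamma)$ is virtually solvable by the Tits alternative. By Borel density its Zariski closure is normal in the adjoint semisimple group, so it is trivial. All of this applies equally to subgroups of finite index in $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:kodaira}]
Let $f\colon M\longrightarrow N$ be a map of non-zero degree between geometric $n$-manifolds. If the model of $N$ is not contractible, there is nothing to prove. So let $N$ be aspherical.

Suppose that the model $G/K$ of $M$ is not contractible. Then $K$ is not maximal compact in $G$. We may assume that $\pi_1(M)<G$, and this group acts properly on the contractible manifold $G/K_{\max}$, whose dimension is less than $n$. Hence $H_n(\pi_1(M);\Q)=0$. Since $f$ factors through the classifying space of $\pi_1(M)$, its degree is zero, a contradiction.

Both models are therefore contractible. After passing to finite covers, we may assume that $f$ is $\pi_1$-surjective and that $M$ and $N$ are bundles as in Lemma~\ref{l:fibration}. Denote the fibres by $F_M,F_N$ and the bases by $B_M,B_N$, and put $a=\dim B_M$ and $b=\dim B_N$. We must show that $a\geq b$.

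The image of $\pi_1(F_M)$ in $\pi_1(B_N)$ is amenable and normal, hence trivial. So $\pi_1(f)$ induces a morphism of extensions
\[
\xymatrix@R=1.4em{
1\ar[r] & \pi_1(F_M)\ar[r]\ar[d] & \pi_1(M)\ar[r]\ar[d] & \pi_1(B_M)\ar[r]\ar[d] & 1\\
1\ar[r] & \pi_1(F_N)\ar[r] & \pi_1(N)\ar[r] & \pi_1(B_N)\ar[r] & 1.}
\]
All the spaces are aspherical. Therefore $H_n(f)$ preserves the increasing filtrations $\mathcal F_i$ of the Lyndon--Hochschild--Serre spectral sequences $E^2_{i,j}=H_i(B;H_j(F;\Q))$.

For $M$ we have $E^2_{i,j}=0$ when $i>a$, so $\mathcal F_aH_n(M;\Q)=H_n(M;\Q)$. For $N$ we have $E^2_{i,n-i}=0$ when $i<b$, because then $n-i>\dim F_N$. So $\mathcal F_iH_n(N;\Q)=0$ for $i<b$. If $a<b$, it follows that $H_n(f)=0$, contrary to $\deg(f)\neq0$. Thus $\kappa^g(M)=a/2\geq b/2=\kappa^g(N)$.
\end{proof}

\end{document}
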